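# One energy inequality for the Kirchhoff equation with critical weak dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi and Gobbino proved global existence, decay, and decay-error estimates for the nondegenerate Kirchhoff equation with small inertia $\varepsilon$ and critical damping $(1+t)^{-1}$. We give a short proof of their results, with the same hypotheses and conclusions. In logarithmic time, the decay estimates, well-posedness and the error estimates all follow from one linear energy inequality. The only outside tools are the spectral theorem, the Picard–Lindelöf theorem and Gronwall's lemma.

## 1. Introduction

Let $H$ be a real Hilbert space and let $A$ be a densely defined, self-adjoint, nonnegative operator on $H$. We do not assume that $A$ is coercive. Let $m\in C^1([0,\infty))$ satisfy $\mu:=\inf m>0$. We compare the problems

$$
\varepsilon u_\varepsilon''+\frac{u_\varepsilon'}{1+t}+m(|A^{1/2}u_\varepsilon|^2)Au_\varepsilon=0,\qquad u_\varepsilon(0)=u_0,\quad u_\varepsilon'(0)=u_1, \tag{1}
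$$

$$
\frac{u'}{1+t}+m(|A^{1/2}u|^2)Au=0,\qquad u(0)=u_0. \tag{2}
$$

Solutions of second order equations are taken in the class $C^2(H)\cap C^1(D(A^{1/2}))\cap C^0(D(A))$. Solutions of (2) are taken in $C^1(H)\cap C^0(D(A))$.

The initial layer is described by Lions' corrector $\theta_\varepsilon$ [9], the solution of $\varepsilon\theta_\varepsilon''+\theta_\varepsilon'/(1+t)=0$ given by

$$
\theta_\varepsilon(0)=0,\qquad \theta_\varepsilon'(t)=(1+t)^{-1/\varepsilon}w_0,\qquad w_0:=u_1+m(|A^{1/2}u_0|^2)Au_0 .
$$

Set $\rho_\varepsilon=u_\varepsilon-u$, $r_\varepsilon=\rho_\varepsilon-\theta_\varepsilon$ and $\tau=1+t$. Throughout, $C$ denotes constants independent of $\varepsilon$ and of time.

**Theorem** (Ghisi–Gobbino [3, Theorems 2.1 and 2.2]). *Let $(u_0,u_1)\in D(A)\times D(A^{1/2})$. There is $\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

**(a)** *Problem (1) has a unique global solution. For all $t\ge0$,*

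$$
|u_\varepsilon|^2+\tau^2\big(|u_\varepsilon'|^2+|A^{1/2}u_\varepsilon|^2\big)+\tau^4\big(\varepsilon|A^{1/2}u_\varepsilon'|^2+|Au_\varepsilon|^2\big)\le C,
$$

*and*

$$
\int_0^\infty\Big[\tau\big(|u_\varepsilon'|^2+|A^{1/2}u_\varepsilon|^2\big)+\tau^3\big(|A^{1/2}u_\varepsilon'|^2+|Au_\varepsilon|^2\big)\Big]dt\le C .
$$

**(b)** *If moreover $u_0\in D(A^{3/2})$, then for all $t\ge 0$,*

$$
|\rho_\varepsilon|^2+\tau^2\big(|A^{1/2}\rho_\varepsilon|^2+\varepsilon|r_\varepsilon'|^2\big)\le C\varepsilon^2,
$$

*and*

$$
\int_0^\infty\tau\big(|A^{1/2}\rho_\varepsilon|^2+|r_\varepsilon'|^2\big)\,dt\le C\varepsilon^2 .
$$

### Previous work

For constant damping, global existence for small $\varepsilon$ is due to de Brito [1] and Yamada [12], and decay-error estimates to Hashimoto and Yamazaki [8]. Yamazaki [13] treated damping $(1+t)^{-p}$ with $p<1$ by a spectral analysis of the linearized equations, with error estimates for more regular data.

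The critical case $p=1$, with minimal regularity, was settled in [3]. That paper also reports independent results of Yamazaki [14], which I know only through their description in [3, 4]. See [4] for a survey. The later paper [5] improves the decay rates for coercive $A$, taking global existence and the $O(\varepsilon)$ error bound as inputs.

The simplest proof of the full theorem known to me is the original one [3]. It uses seven energy functionals and two ODE comparison lemmas. It quotes local well-posedness and a continuation criterion for (1). The error is estimated in three passes: an unweighted estimate in which a supremum is absorbed, then an integral estimate, then a weighted estimate.

### What is new

The contribution of this note is the proof. It rests on three observations.

1. In the time $s=\log(1+t)$, the damping is constant and all the weights are absorbed into one operator. After a rescaling of $A$, a single quadratic form with no adjustable parameters controls the equation (Lemma 1).
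2. The initial layer can be treated as a source $g$ in the relation $\dot x=y+g$ between position and velocity. Part (b) then takes one application of Gronwall's lemma.
3. The same inequality controls differences of solutions and their high frequencies. It therefore also gives existence and uniqueness, and no local theory for Kirchhoff equations is needed.

Several ingredients are known. The energy divided by the coefficient $m$ goes back to [1, 12]. Adding a cross term to an energy is classical; see [7], and [10] for damping of order $1/t$. Versions of the two halves of our quadratic form are estimated separately in [3], from which we also take the pairing of $\rho_\varepsilon$ with $r_\varepsilon'$. Logarithmic time is an abstract version of the scaling variables of [2, 11]. The representation of $u$ as a reparametrized heat flow is due to Gobbino [6].

## 2. Two changes of variables

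Replacing $A$ by $\kappa A$ and $m(\sigma)$ by $\kappa^{-1}m(\sigma/\kappa)$ leaves (1), (2) and $w_0$ unchanged. It changes the norms in the theorem only by constant factors. Taking $\kappa=\mu/4$, we assume from now on that

$$m\ge4 .$$

We regard all functions as functions of $s=\log(1+t)$. A dot denotes $d/ds=\tau\,d/dt$. Put

$$
B=e^{s}A^{1/2},\qquad \|x\|^2=|x|^2+|Bx|^2,\qquad c_v=m(|A^{1/2}v|^2).
$$

Both $B$ and the norm $\|\cdot\|$ depend on $s$, and $\dot B=B$. Since $\tau^2v''=\ddot v-\dot v$, multiplying (1) and (2) by $\tau^2$ gives

$$
\varepsilon\ddot v+(1-\varepsilon)\dot v+c_vB^2v=0\qquad(v=u_\varepsilon), \tag{3}
$$

$$
\dot u+c_uB^2u=0 . \tag{4}
$$

Since $ds=dt/\tau$, the estimates in (a) and (b) become, respectively,

$$
\|u_\varepsilon\|^2+\|Bu_\varepsilon\|^2+\varepsilon\|\dot u_\varepsilon\|^2+|\dot u_\varepsilon|^2+\int_0^\infty\big(\|Bu_\varepsilon\|^2+\|\dot u_\varepsilon\|^2\big)ds\le C, \tag{5}
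$$

$$
\|\rho_\varepsilon\|^2+\varepsilon|\dot r_\varepsilon|^2+\int_0^\infty\big(|B\rho_\varepsilon|^2+|\dot r_\varepsilon|^2\big)ds\le C\varepsilon^2 . \tag{6}
$$

We write $P_n$ for the spectral projection of $A$ on $[0,n]$. We give $X=D(A)\times D(A^{1/2})$ the norm

$$
|(v_0,v_1)|_X^2=|(1+A)v_0|^2+|(1+A)^{1/2}v_1|^2 .
$$

## 3. The energy inequality

In this section $c$ is any $C^1$ function on an interval $I\subset[0,\infty)$ such that

$$
c\ge4,\qquad \varepsilon\,(c+|\dot c|)\le\tfrac18 . \tag{H}
$$

In particular $\varepsilon\le 1/32$. Define

$$
Q(x,y)=|Bx|^2+\frac\varepsilon c|y|^2+(1-\varepsilon)|x|^2+2\varepsilon\langle x,y\rangle .
$$

We have $2\varepsilon|x||y|\le2\varepsilon c|x|^2+\frac{\varepsilon}{2c}|y|^2$ and $\varepsilon+2\varepsilon c\le\frac12$. Therefore

$$
\frac12\Big(\|x\|^2+\frac\varepsilon c|y|^2\Big)\le Q(x,y)\le2\Big(\|x\|^2+\frac\varepsilon c|y|^2\Big). \tag{7}
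$$

**Lemma 1.** *Assume (H). Let $x\in C^1(I;D(A^{1/2}))\cap C^0(I;D(A))$, $y\in C^1(I;H)$ and $g,h\in C^0(I;D(A^{1/2}))$ satisfy*

$$
\dot x=y+g,\qquad \varepsilon\dot y+(1-\varepsilon)y+cB^2x=Bh . \tag{8}
$$

*Then $E=Q(x,y)$ satisfies*

$$
\dot E+5|Bx|^2+\frac{|y|^2}{c}\le\|h\|^2+2\|g\|\sqrt E . \tag{9}
$$

*Proof.* The derivatives of the four terms of $Q(x,y)$ are

$$
\begin{aligned}
&2|Bx|^2+2\langle B^2x,y+g\rangle,\\
&-\frac{\varepsilon\dot c}{c^2}|y|^2+\frac2c\big\langle y,\,Bh-(1-\varepsilon)y-cB^2x\big\rangle,\\
&2(1-\varepsilon)\langle x,y+g\rangle,\\
&2\varepsilon\langle y+g,y\rangle+2\big\langle x,\,Bh-(1-\varepsilon)y-cB^2x\big\rangle .
\end{aligned}
$$

In the sum, the terms $\langle B^2x,y\rangle$ and $\langle x,y\rangle$ cancel. This leaves

$$
\begin{aligned}
\dot E={}&-2(c-1)|Bx|^2-\Big[2-\varepsilon\Big(2+2c-\frac{\dot c}c\Big)\Big]\frac{|y|^2}c\\
&+2\langle Bx,h\rangle+\frac2c\langle y,Bh\rangle\\
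&+2\big[\langle Bx,Bg\rangle+(1-\varepsilon)\langle x,g\rangle+\varepsilon\langle y,g\rangle\big].
\end{aligned}
$$

By (H), we have $\varepsilon(2+2c-\dot c/c)\le3\varepsilon(c+|\dot c|)\le\frac12$. So the first line is at most $-6|Bx|^2-\frac{3}{2c}|y|^2$.

By Young's inequality and $2/c\le1$, the second line is at most $|Bx|^2+\frac1{2c}|y|^2+\|h\|^2$.

The bracket in the third line is the scalar product of $(x,y)$ and $(g,0)$ defined by the positive form $Q$. Since $Q(g,0)\le\|g\|^2$, the Cauchy–Schwarz inequality bounds it by $\|g\|\sqrt E$. Adding the three bounds gives (9). ∎

**Corollary 2.** *Assume (H) on $I=[0,S]$, and let $v$ solve the linear equation $\varepsilon\ddot v+(1-\varepsilon)\dot v+cB^2v=0$. Then, at every $s\in I$,*

$$
\|v\|^2+\|Bv\|^2+\frac\varepsilon c\|\dot v\|^2+\int_0^s\Big(\|Bv\|^2+\frac{\|\dot v\|^2}c\Big)d\sigma\le4\,|(v(0),\dot v(0))|_X^2 . \tag{10}
$$

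*Proof.* The function $P_nv$ solves the same equation. By monotone convergence it suffices to prove (10) for $P_nv$, so we may assume that $A$ is bounded.

Then Lemma 1, with $g=h=0$, applies both to $(v,\dot v)$ and to $(A^{1/2}v,A^{1/2}\dot v)$. Put

$$
F=Q(v,\dot v)+e^{2s}Q(A^{1/2}v,A^{1/2}\dot v)=Q(v,\dot v)+Q(Bv,B\dot v).
$$

By (9) and (7),

$$
\dot F+5\|Bv\|^2+\frac{\|\dot v\|^2}c\le2Q(Bv,B\dot v)\le4\|Bv\|^2+4\varepsilon\frac{\|\dot v\|^2}c .
$$

Hence $2\dot F+\|Bv\|^2+\|\dot v\|^2/c\le0$. Integrate, and apply (7) to $F(s)$ and $F(0)$. At $s=0$ we have $\|v\|^2+\|Bv\|^2+\|\dot v\|^2=|(v,\dot v)|_X^2$, so (10) follows. ∎

## 4. Proof of part (a)

Set

$$
R=2|(u_0,u_1)|_X,\qquad M=\max_{[0,R^2]}\big(m+|m'|\big),\qquad K=M+4M^2R^2,\qquad \varepsilon_0=\frac1{8K},
$$

and fix $0<\varepsilon<\varepsilon_0$. By the mean value theorem,

$$
|c_v-c_w|\le2MR\,\|v-w\|\qquad\text{whenever }|A^{1/2}v|,\ |A^{1/2}w|\le R. \tag{11}
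$$

**Step 1: the estimates.** Let $v$ be any solution of (3) on an interval $[0,T)$ with $2|(v(0),\dot v(0))|_X\le R$. Put $c=c_v$, so that

$$\dot c=2m'(|A^{1/2}v|^2)\langle Av,\dot v\rangle .$$

At $s=0$ this gives $c+|\dot c|\le K$.

Suppose that (H) holds on $[0,S]$. On this interval, (10) gives $|Bv|\le R$ and $|B^2v|\le R$. Hence $|A^{1/2}v|\le R$, $|Av|\le R$ and $c\le M$. Solving (3) as a first order equation for $\dot v$, we find

$$
|\dot v(s)|\le|\dot v(0)|+\frac{MR}\varepsilon\int_0^se^{-(1-\varepsilon)\sigma/\varepsilon}\,d\sigma\le R+\frac{MR}{1-\varepsilon}\le2MR . \tag{12}
$$

Thus $|\dot c|\le4M^2R^2$, and $\varepsilon(c+|\dot c|)\le\varepsilon K<\frac18$ on $[0,S]$.

The continuous function $\varepsilon(c+|\dot c|)$ therefore starts below $\frac18$, and there is no first time at which it equals $\frac18$. So (H), (10), (12) and $c\le M$ hold on all of $[0,T)$. For a global solution these bounds give (5).

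It remains to prove uniqueness and existence. A reader who accepts the local theory quoted in [3] may go directly to Section 5.

**Step 2: uniqueness.** Let $v$ and $w$ be two solutions as in Step 1. The pair $x=v-w$, $y=\dot x$ solves (8) with $c=c_v$, $g=0$ and $h=(c_w-c_v)Bw$. By (9), (11) and (7),

$$\dot E\le C\|Bw\|^2E .$$

Since $\int\|Bw\|^2ds\le R^2$ by (10), Gronwall's lemma gives $E\le CE(0)$. In particular,

$$
|x(s)|^2+\varepsilon|\dot x(s)|^2\le C\,|(x(0),\dot x(0))|_X^2 . \tag{13}
$$

This proves uniqueness.

**Step 3: existence.** On $P_nH$, equation (3) is an ordinary differential equation whose vector field is Lipschitz on bounded sets. Let $v_n$ be its maximal solution with data $(P_nu_0,P_nu_1)$. By Step 1, $V_n=(v_n,\dot v_n)$ is bounded, so $v_n$ is global.

By (13), the sequence $V_n$ is Cauchy in $H\times H$, uniformly in $s$. Hence, for each fixed $k$, the sequence $P_kV_n$ is uniformly Cauchy in $X$. The remainder $(1-P_k)v_n$ solves the linear equation of Corollary 2 with $c=c_{v_n}$, so

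$$
\sup_{n,s}|(1-P_k)V_n(s)|_X^2\le\frac{4M}{\varepsilon}\,|(1-P_k)(u_0,u_1)|_X^2\longrightarrow0\qquad(k\to\infty).
$$

Thus $V_n$ converges uniformly in $X$. By (3), $\ddot v_n$ converges locally uniformly in $H$. The limit of $v_n$ is a global solution in the required class, with data $(u_0,u_1)$. ∎

## 5. Proof of part (b)

**Step 1: the parabolic solution.** A function $u$ with $u(0)=u_0$ solves (4) if and only if

$$
u(s)=e^{-\alpha(s)A}u_0,\qquad \dot\alpha=e^{2s}\,m\big(|A^{1/2}e^{-\alpha A}u_0|^2\big),\qquad\alpha(0)=0 .
$$

Indeed, (4) is the linear heat equation in the time $\alpha(s)=\int_0^se^{2\sigma}c_u\,d\sigma$.

Since $u_0\in D(A)$, the function $\alpha\mapsto m(|A^{1/2}e^{-\alpha A}u_0|^2)$ is positive, bounded and $C^1$ on $[0,\infty)$. So the scalar equation has a unique global solution. It is of class $C^2$ and satisfies $\alpha\ge2(e^{2s}-1)$. Consequently $u$ exists and is unique, $|A^{1/2}u|\le|A^{1/2}u_0|\le R$, and $u\in C^2((0,\infty);D(A^k))$ for every $k$.

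For $\lambda>0$ put $z=\lambda(e^{2s}-1)$. Then $z\le2\alpha\lambda$, $e^{2s}\lambda=\lambda+z$ and $dz=2(\lambda+z)\,ds$. Hence

$$
e^{2s}\lambda^2e^{-2\alpha\lambda}\le\lambda(\lambda+z)e^{-z}\le(1+\lambda)^2
$$

and, for $k=1,2,3,4$,

$$
\int_0^\infty(e^{2s}\lambda)^ke^{-2\alpha\lambda}\,ds\le\frac12\int_0^\infty(\lambda+z)^{k-1}e^{-z}\,dz\le C(1+\lambda)^3 .
$$

The left sides vanish for $\lambda=0$. Integrating against the spectral measure of $u_0\in D(A^{3/2})$ gives

$$
e^{2s}|Au|^2\le C,\qquad \int_0^\infty\big(\|Bu\|^2+\|B^3u\|^2\big)ds\le C . \tag{14}
$$

Write $a=c_u$. Then $a\le M$, and by (14) the derivative $\dot a=-2a\,m'(|A^{1/2}u|^2)\,e^{2s}|Au|^2$ is bounded. Differentiating (4) gives, for $s>0$,

$$
\ddot u-\dot u=a^2B^4u-(a+\dot a)B^2u . \tag{15}
$$

**Step 2: the error.** Take

$$
c=c_{u_\varepsilon},\qquad x=\rho_\varepsilon,\qquad y=\dot r_\varepsilon,\qquad g=\dot\theta_\varepsilon=e^{(1-1/\varepsilon)s}w_0 .
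$$

By Section 4, $c$ satisfies (H) and $c\le M$. By construction,

$$\dot x=y+g,\qquad \varepsilon\dot g+(1-\varepsilon)g=0,\qquad x(0)=y(0)=0 .$$

Equations (3) and (4) now give, for $s>0$,

$$
\varepsilon\dot y+(1-\varepsilon)y+cB^2x=(a-c)B^2u-\varepsilon(\ddot u-\dot u).
$$

By (15), the right side equals $Bh$, where

$$
h=(a-c)Bu+\varepsilon(a+\dot a)Bu-\varepsilon a^2B^3u .
$$

Also $w_0\in D(A^{1/2})$, because $(u_0,u_1)\in D(A^{3/2})\times D(A^{1/2})$. So Lemma 1 applies on $(0,\infty)$. The function $E=Q(x,y)$ is continuous on $[0,\infty)$, with $E(0)=0$.

By (11) and (7), $|a-c|^2\le CE$. The two terms on the right of (9) therefore satisfy

$$
\|h\|^2\le C\big(\|Bu\|^2+\|B^3u\|^2\big)(E+\varepsilon^2),\qquad 2\|g\|\sqrt E\le\frac{\|g\|}\varepsilon(E+\varepsilon^2).
$$

Thus

$$
\dot E+5|Bx|^2+\frac{|y|^2}M\le\psi\,(E+\varepsilon^2),\qquad \psi:=C\big(\|Bu\|^2+\|B^3u\|^2\big)+\frac{\|g\|}\varepsilon . \tag{16}
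$$

The integral $\int_0^\infty\psi\,ds$ is bounded independently of $\varepsilon$. This follows from (14) and from

$$
\int_0^\infty\frac{\|g\|}\varepsilon\,ds\le\frac{|(1+A)^{1/2}w_0|}\varepsilon\int_0^\infty e^{(2-1/\varepsilon)s}\,ds=\frac{|(1+A)^{1/2}w_0|}{1-2\varepsilon}.
$$

Gronwall's lemma, applied to $E+\varepsilon^2$, gives $E\le C\varepsilon^2$. Integrating (16) then gives $\int_0^\infty(|Bx|^2+|y|^2)\,ds\le C\varepsilon^2$. By (7) and $c\le M$, these two bounds imply (6). The theorem is proved. ∎

## 6. The supercritical case

The remaining theorem of [3], Theorem 2.3, already has a very short proof, which we reproduce for completeness.

Replace $(1+t)^{-1}$ in (1) by a positive continuous function $b\in L^1(0,\infty)$, and let $\varepsilon>0$ be arbitrary. The claim is that every global solution with $|u_1|^2+|A^{1/2}u_0|^2>0$ satisfies

$$\liminf_{t\to\infty}\big(|u_\varepsilon'|^2+|A^{1/2}u_\varepsilon|^2\big)>0 .$$

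The Hamiltonian $\mathcal H=\varepsilon|u_\varepsilon'|^2+\int_0^{|A^{1/2}u_\varepsilon|^2}m(\sigma)\,d\sigma$ satisfies $\mathcal H'=-2b|u_\varepsilon'|^2\ge-2b\mathcal H/\varepsilon$. Hence

$$\mathcal H(t)\ge\mathcal H(0)\exp\Big(-\frac2\varepsilon\int_0^\infty b\Big)>0 .$$

If the lower limit were zero, $\mathcal H$ would tend to zero along a sequence of times, which contradicts this bound. ∎

## References

1. E. H. de Brito, *The damped elastic stretched string equation generalized: existence, uniqueness, regularity and stability*, Applicable Anal. 13 (1982).
2. Th. Gallay, G. Raugel, *Scaling variables and asymptotic expansions in damped wave equations*, J. Differential Equations 150 (1998).
3. M. Ghisi, M. Gobbino, *Hyperbolic–parabolic singular perturbation for nondegenerate Kirchhoff equations with critical weak dissipation*, arXiv:0901.0185.
4. M. Ghisi, M. Gobbino, *Hyperbolic-parabolic singular perturbation for Kirchhoff equations with weak dissipation*, arXiv:0912.3694.
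5. M. Ghisi, M. Gobbino, *On the parabolic regime of a hyperbolic equation with weak dissipation: the coercive case*, arXiv:1203.6581.
6. M. Gobbino, *Quasilinear degenerate parabolic equations of Kirchhoff type*, Math. Methods Appl. Sci. 22 (1999).
7. A. Haraux, E. Zuazua, *Decay estimates for some semilinear damped hyperbolic problems*, Arch. Rational Mech. Anal. 100 (1988).
8. H. Hashimoto, T. Yamazaki, *Hyperbolic-parabolic singular perturbation for quasilinear equations of Kirchhoff type*, J. Differential Equations 237 (2007).
9. J.-L. Lions, *Perturbations singulières dans les problèmes aux limites et en contrôle optimal*, Lecture Notes in Math. 323, Springer, 1973.
10. W. Su, S. Boyd, E. J. Candès, *A differential equation for modeling Nesterov's accelerated gradient method: theory and insights*, J. Mach. Learn. Res. 17 (2016).
11. Y. Wakasugi, *Scaling variables and asymptotic profiles for the semilinear damped wave equation with variable coefficients*, arXiv:1508.05778.
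12. Y. Yamada, *On some quasilinear wave equations with dissipative terms*, Nagoya Math. J. 87 (1982).
13. T. Yamazaki, *Hyperbolic-parabolic singular perturbation for quasilinear equations of Kirchhoff type with weak dissipation*, Math. Methods Appl. Sci. 32 (2009).
14. T. Yamazaki, *Hyperbolic-parabolic singular perturbation for quasilinear equations of Kirchhoff type with weak dissipation of critical power*, preprint cited in [3, 4].
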